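\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\var}{\mathrm{var}_{\mu}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ELL}{\mathrm{L}^{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\WCP}{\Phi_{P}^{\mathrm{W}}}

\begin{document}

\title{Weak Poincar\'e Inequalities for Markov chains:\\
short proofs of the existence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
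\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Andrieu, Lee, Power
and Wang on Weak Poincar\'e Inequalities (WPIs) for Markov chains: the
equivalence of a WPI with the Resolvent Uniform Positivity-Improving (RUPI)
condition, and the weak Cheeger inequalities. Each direction of the
equivalence reduces to one telescoping sum. The weak Cheeger inequality
follows, with the same constants, from one integration over level sets.
Reversibility plays no role. We also correct the constant in the converse
Cheeger inequality, and show that the corrected constant is optimal.
\end{abstract}

\section{Introduction}

The subject of this note is the question of when a Markov kernel $P$, with
invariant probability measure $\mu$, satisfies a weak Poincar\'e inequality
\[
\var(f)\leqslant\alpha(r)\cdot\calE(P,f)+r\cdot\|f\|_{\osc}^{2},
\qquad r>0,\ f\in\ELL(\mu).
\]
Such inequalities take the place of the spectral gap when convergence to
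equilibrium is subgeometric \cite{RW,ALPW22}.

Andrieu, Lee, Power and Wang \cite{ALPW} give two answers. The first is
quantitative: a WPI holds exactly when the weak conductance profile of $P$ is
positive, and a pair of weak Cheeger inequalities relates the two. The second
is that a WPI holds exactly when $P$ has the RUPI property of \cite{GW}. The
proof of the first passes through an auxiliary family of $\mathrm{L}^{1}$
functional inequalities. The proof of the second uses the first, together
with additive and multiplicative reversibilizations, a lazy version of the
chain, and the theorem that turns WPIs into convergence rates.

We prove both theorems in full generality without these tools. The two proofs
are independent of each other, and use nothing beyond Fubini's theorem and
the Cauchy--Schwarz inequality.

In Section~\ref{sec:WPI} we recall the definitions.
Section~\ref{subsec:Cheeger} treats the weak Cheeger inequalities, by
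carrying an additive error through the textbook proof of Cheeger's
inequality. Section~\ref{subsec:RUPI} treats the equivalence with RUPI. It
rests on two observations. The $n$th Ces\`aro average of an indicator has
Dirichlet form at most $1/n$, so a WPI forces it to be nearly constant.
Conversely, $\calE(P^{n},f)\leqslant n^{2}\calE(P,f)$, so a function with
small Dirichlet form cannot differ much between two sets that the chain
connects. In Section~\ref{sec:Discussion} we compare with earlier work and
say where the ideas come from.

\paragraph*{Notation}
Symbols are collected in Appendix~\ref{app:notation}. References to
\cite{ALPW} are to the arXiv version of December 2023.

\section{Weak Poincar\'e inequalities\label{sec:WPI}}

Throughout, $(\E,\mathscr{E},\mu)$ is an arbitrary probability space, $P$ is
a $\mu$-invariant Markov kernel on it, and $(X_{n})_{n\geqslant0}$ is the
chain with kernel $P$ and $X_{0}\sim\mu$. Since $X_{1}\sim\mu$ as well,
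expanding the square shows that the Dirichlet form satisfies
\begin{equation}
\calE(P,f):=\langle f-Pf,f\rangle
=\tfrac{1}{2}\,\Ebb\big[(f(X_{1})-f(X_{0}))^{2}\big].
\label{eq:dirichlet}
\end{equation}
Taking $f=\one_{A}$, the stationary flow out of $A\in\mathscr{E}$ is
\begin{equation}
Q(A):=(\mu\otimes P)(A\times A^{\complement})=\calE(P,\one_{A})
=\tfrac{1}{2}\,\Ebb\big|\one_{A}(X_{1})-\one_{A}(X_{0})\big|.
\label{eq:flow}
\end{equation}

\begin{defn}[Weak Poincar\'e Inequalities]\label{def:WPI}
The kernel $P$ satisfies
\begin{enumerate}
\item an \emph{$\alpha$--WPI}, for a decreasing function
$\alpha\colon(0,\infty)\to[0,\infty)$, if
\[
\var(f)\leqslant\alpha(r)\cdot\calE(P,f)+r
\qquad\text{whenever }r>0\text{ and }\|f\|_{\osc}=1;
\]
\item a \emph{$K^{*}$--WPI}, for a convex, strictly increasing function
$K^{*}\colon[0,\frac14]\to[0,\infty)$ with $K^{*}(0)=0$, if
\[
\calE(P,f)\geqslant K^{*}\big(\var(f)\big)
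\qquad\text{whenever }\|f\|_{\osc}=1.
\]
\end{enumerate}
\end{defn}

By homogeneity, these are the inequalities of \cite{ALPW} for the sieve
$\|\cdot\|_{\osc}^{2}$, which is the setting of both theorems. Recall that
$\var(f)\leqslant\frac14$ when $\|f\|_{\osc}=1$.

\begin{rem}\label{rem:param}
If $K^{*}$ is convex and $K^{*}(0)=0$, then $v\mapsto K^{*}(v)/v$ is
increasing. Such a $K^{*}$ is therefore strictly increasing as soon as it is
positive on $(0,\frac14]$. An $\alpha$--WPI thus gives a $K^{*}$--WPI with
$K^{*}(v)=\sup_{r>0}(v-r)_{+}/(1+\alpha(r))$. Conversely, a $K^{*}$--WPI
gives an $\alpha$--WPI with $\alpha(r)=1/(4K^{*}(r\wedge\frac14))$. In
either case we say that $P$ \emph{satisfies a WPI}.
\end{rem}

\section{Existence of WPIs\label{sec:existence}}

\subsection{Weak Cheeger inequalities\label{subsec:Cheeger}}

\begin{defn}[Weak conductance profile]
The \emph{weak conductance profile} (WCP) of $P$ is
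\[
\WCP(v):=\inf\left\{\frac{Q(A)}{\mu(A)}:
v\leqslant\mu(A)\leqslant\frac12\right\},\qquad v\in\left(0,\tfrac12\right].
\]
It is called \emph{positive} if it vanishes nowhere.
\end{defn}

We have $\WCP(v)\leqslant1$, except in the degenerate case where no set has
mass in $[v,\frac12]$ and the infimum is $+\infty$. We put
$\phi:=1\wedge\WCP$, which differs from $\WCP$ only in that case.

\begin{thm}[Weak Cheeger inequalities; {\cite[Section~3.1]{ALPW}}]
\label{thm:Cheeger}
Let $P$ be a $\mu$-invariant Markov kernel.
\begin{enumerate}
\item If the WCP is positive, then a $K^{*}$--WPI holds with
\[
K^{*}(v):=\sup_{0<r\leqslant1/2}\phi(r)^{2}\left(\frac{v}{2}-r\right)_{+},
\]
and $K^{*}(v)\geqslant2^{-2}\cdot v\cdot\phi(2^{-2}\cdot v)^{2}$ for all
$v\in(0,\frac14]$.
\item If a $K^{*}$--WPI holds, then the WCP is positive, and for all
$v\in(0,\frac14]$,
\[
K^{*}(v)\leqslant2\cdot v\cdot\WCP\left(\frac{1-\sqrt{1-4v}}{2}\right).
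\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:constant}
In \cite{ALPW}, part (b) is printed with $\frac12$ in place of $2$. That
version is false, and $2$ is the best possible constant. Indeed, let $\mu$ be
uniform on two points and let $P(x,\cdot)=\mu$. Then $\calE(P,f)=\var(f)$, so
$K^{*}(v)=v$ is admissible, while $\WCP\equiv\frac12$. Equality then holds in
(b) for every $v$.
\end{rem}

The work is done by the following lemma. Its case $r=0$ is the usual Cheeger
inequality.

\begin{lem}\label{lem:Cheeger}
Suppose that $c,r\geqslant0$ are such that
\begin{equation}
Q(A)\geqslant c\cdot(\mu(A)-r)\qquad\text{whenever }\mu(A)\leqslant\tfrac12.
\label{eq:sets}
\end{equation}
Then $\calE(P,f)\geqslant c^{2}\cdot\big(\frac12\var(f)-r\big)$ whenever
$\|f\|_{\osc}=1$.
\end{lem}

\begin{proof}
Subtracting a constant, we may assume that $0$ is a median of $f$. After a
change on a null set, $f$ takes values in $[-a,b]$ with $a,b\geqslant0$ and
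$a+b=1$. Then $g:=f\cdot|f|$ takes values in $I:=[-a^{2},b^{2}]$, an interval
of length at most $1$. Let $A_{t}:=\{g>t\}$ for $t\geqslant0$ and
$A_{t}:=\{g\leqslant t\}$ for $t<0$. These sets have mass at most $\frac12$,
and
\[
\int_{I}\one_{A_{t}}(x)\,\dif t=f(x)^{2},\qquad
\int_{I}\big|\one_{A_{t}}(y)-\one_{A_{t}}(x)\big|\,\dif t=|g(y)-g(x)|.
\]
Apply \eqref{eq:sets} to $A_{t}$ and integrate over $t\in I$. By
\eqref{eq:flow}, this gives
\begin{equation}
c\cdot\big(\|f\|_{2}^{2}-r\big)\leqslant\tfrac12\,\Ebb|g(X_{1})-g(X_{0})|.
\label{eq:levels}
\end{equation}
For all real $u$ and $w$,
\[
c\,\big|u|u|-w|w|\big|\leqslant c\,|u-w|\,(|u|+|w|)
\leqslant(u-w)^{2}+\tfrac12c^{2}(u^{2}+w^{2}).
\]
Multiply \eqref{eq:levels} by $c$, and use this with $u=f(X_{1})$ and
$w=f(X_{0})$:
\[
c^{2}\cdot\big(\|f\|_{2}^{2}-r\big)
\leqslant\calE(P,f)+\tfrac12c^{2}\|f\|_{2}^{2}.
\]
The claim follows because $\|f\|_{2}^{2}\geqslant\var(f)$.
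\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cheeger}]
(a) For each $r\in(0,\frac12]$, condition \eqref{eq:sets} holds with
$c=\phi(r)$: this is trivial if $\mu(A)<r$, and follows from the definition
of the WCP otherwise. Lemma~\ref{lem:Cheeger} therefore gives
$\calE(P,f)\geqslant K^{*}(\var(f))$ whenever $\|f\|_{\osc}=1$. The function
$K^{*}$ is finite, convex and zero at $0$. The choice $r=v/4$ gives the stated
lower bound, so $K^{*}$ is strictly increasing by Remark~\ref{rem:param}.

(b) Let $s:=(1-\sqrt{1-4v})/2$, so that $s(1-s)=v$. If
$p:=\mu(A)\in[s,\frac12]$, then $\one_{A}$ has oscillation $1$ and variance
$p(1-p)\geqslant v$. Hence, by \eqref{eq:flow} and Remark~\ref{rem:param},
\[
Q(A)\geqslant K^{*}\big(p(1-p)\big)
\geqslant p(1-p)\cdot\frac{K^{*}(v)}{v}
\geqslant\mu(A)\cdot\frac{K^{*}(v)}{2v}.
\]
Thus $\WCP(s)\geqslant K^{*}(v)/(2v)>0$. As $v$ ranges over $(0,\frac14]$,
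$s$ ranges over all of $(0,\frac12]$.
\end{proof}

\subsection{Equivalence of WPI and RUPI\label{subsec:RUPI}}

\begin{defn}[UPI and RUPI]
For $\lambda\in(0,1)$ and $\epsilon\in(0,1]$, let
$R(\lambda,P):=\sum_{n\geqslant0}\lambda^{n}P^{n}$ and
\[
\delta_{\lambda}(\epsilon):=\inf\big\{\langle\one_{A},R(\lambda,P)\one_{B}\rangle:
\mu(A)\wedge\mu(B)\geqslant\epsilon\big\}.
\]
The resolvent $R(\lambda,P)$ is \emph{uniform-positivity-improving} (UPI) if
$\delta_{\lambda}(\epsilon)>0$ for every $\epsilon$. The kernel $P$ is
\emph{RUPI} if $R(\lambda,P)$ is UPI for some $\lambda\in(0,1)$.
\end{defn}

\begin{thm}[{\cite[Section~3.2.1]{ALPW}}]\label{thm:RUPI}
A $\mu$-invariant Markov kernel $P$ satisfies a WPI if and only if it is
RUPI. In that case $R(\lambda,P)$ is UPI for every $\lambda\in(0,1)$.
\end{thm}

\begin{proof}
\emph{A WPI implies UPI for every $\lambda$.} Suppose that an $\alpha$--WPI
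holds. Given $\epsilon\in(0,1]$, put $r:=\epsilon^{4}/8$ and fix an integer
$n>\alpha(r)/r$. For sets $A,B$ of mass at least $\epsilon$, let
\[
h:=\frac1n\sum_{k=0}^{n-1}P^{k}\one_{B}.
\]
Then $0\leqslant h\leqslant1$ and $\mu(h)=\mu(B)$. The sum telescopes under
$\mathrm{Id}-P$, so
\[
\calE(P,h)=\frac1n\langle\one_{B}-P^{n}\one_{B},h\rangle\leqslant\frac1n.
\]
The WPI gives $\var(h)\leqslant\alpha(r)/n+r\leqslant\epsilon^{4}/4$. By the
Cauchy--Schwarz inequality,
\[
\langle\one_{A},h\rangle\geqslant\mu(A)\mu(B)-\var(h)^{1/2}
\geqslant\epsilon^{2}/2.
\]
Since $R(\lambda,P)\one_{B}\geqslant\lambda^{n}h$, we obtain
$\delta_{\lambda}(\epsilon)\geqslant\lambda^{n}\epsilon^{2}/2>0$.

\medskip
\emph{UPI for one $\lambda$ implies a WPI.} Let
$C:=\sum_{n\geqslant0}n^{2}\lambda^{n}<\infty$, and define the decreasing
function
\[
\alpha(r):=\frac{2C}{r^{2}\,\delta_{\lambda}(r/4)}\quad\text{for }r<\tfrac14,
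\qquad\alpha(r):=0\quad\text{for }r\geqslant\tfrac14.
\]
Let $r>0$ and $\|f\|_{\osc}=1$. We may assume that $\mu(f)=0$, and that
$\var(f)>r$ since otherwise there is nothing to prove. In particular
$r<\frac14$. Put
\[
\epsilon:=r/4,\qquad A:=\{f\geqslant\epsilon\},\qquad
B:=\{f\leqslant-\epsilon\}.
\]
As $|f|\leqslant1$ almost everywhere,
$\mu(f_{+})=\mu(f_{-})=\frac12\mu(|f|)\geqslant\frac12\var(f)>2\epsilon$. Also
$f_{+}\leqslant\epsilon+\one_{A}$ and $f_{-}\leqslant\epsilon+\one_{B}$, so
both $A$ and $B$ have mass at least $\epsilon$.

On the event $\{X_{0}\in A,X_{n}\in B\}$ we have
$f(X_{0})-f(X_{n})\geqslant2\epsilon$. Write this difference as a telescoping
sum of $n$ increments. The Cauchy--Schwarz inequality, stationarity and
\eqref{eq:dirichlet} give
\[
4\epsilon^{2}\,\langle\one_{A},P^{n}\one_{B}\rangle
\leqslant\Ebb\big[(f(X_{n})-f(X_{0}))^{2}\big]\leqslant2n^{2}\,\calE(P,f).
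\]
Multiplying by $\lambda^{n}$ and summing over $n\geqslant0$ yields
$4\epsilon^{2}\delta_{\lambda}(\epsilon)\leqslant2C\,\calE(P,f)$. This says
that $\alpha(r)\cdot\calE(P,f)\geqslant\frac14$, and $\frac14\geqslant\var(f)$.
\end{proof}

\begin{rem}
The first half of the proof applies with any $0\leqslant f\leqslant1$ in
place of $\one_{B}$, and it uses the WPI only to bound $\var(h)$. Both
conditions in Theorem~\ref{thm:RUPI} are therefore equivalent to the uniform
mean ergodic property
\[
\lim_{n\to\infty}\ \sup_{\|f\|_{\osc}\leqslant1}
\Big\|\frac1n\sum_{k=0}^{n-1}P^{k}f-\mu(f)\Big\|_{2}=0.
\]
Averaging is insensitive to periodicity, which is why no lazy chain is
needed.
\end{rem}

The main use of Theorem~\ref{thm:RUPI} in \cite{ALPW} is the next corollary.
There it relies on \cite[Corollary~4.5]{GW}, which says that irreducibility
implies RUPI. We include a proof of that step too. Here $P$ is
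\emph{$\mu$-irreducible} if $R(\lambda,P)(x,B)>0$ for all $x\in\E$ whenever
$\mu(B)>0$; this does not depend on $\lambda$.

\begin{cor}
If $P$ is $\mu$-irreducible, then $P$ satisfies a WPI.
\end{cor}

\begin{proof}
Let $\rho:=\mu\otimes R(\lambda,P)$. If $\rho(D)=0$, then for $\mu$-almost
every $x$ the section $D_{x}$ is null for $R(\lambda,P)(x,\cdot)$, and hence
for $\mu$. So the finite measure $\mu\otimes\mu$ is absolutely continuous with
respect to $\rho$. For each $\epsilon$ there is then a $\delta>0$ such that
$(\mu\otimes\mu)(D)\geqslant\epsilon^{2}$ implies $\rho(D)\geqslant\delta$.
Taking $D=A\times B$ shows that $P$ is RUPI, and Theorem~\ref{thm:RUPI}
applies.
\end{proof}

\section{Discussion\label{sec:Discussion}}

We close by placing the arguments in the literature. WPIs are due to R\"ockner
and Wang \cite{RW}, who also related them to isoperimetry for diffusions and
jump processes. Theorems~\ref{thm:Cheeger} and~\ref{thm:RUPI} are from
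\cite{ALPW}, with earlier versions in the report \cite{ALPWtech}. What this
note offers is shorter routes to them, and the correction in
Remark~\ref{rem:constant}. The individual devices are classical.

Wang \cite[Remark~1.1]{Wang} attributes the equivalence of WPI and RUPI to an
unpublished manuscript of L.~Wu. We have not seen that manuscript and cannot
compare with it. The proofs we know are those of \cite{ALPWtech,ALPW}. To get
a WPI, they put RUPI in a finite-sum form, transfer it to $(P+P^{*})/2$, apply
the weak Cheeger inequality to the resolvent of that kernel, and return to $P$
by an operator computation. For the converse, they form the lazy kernel
$T=(\mathrm{Id}+P)/2$, compare its Dirichlet form with that of $T^{*}T$,
invoke the convergence theorem of \cite{ALPW22}, and expand $T^{n}$
binomially. Our first telescoping sum is the one in the usual proof of the
mean ergodic theorem, and the second is the standard comparison of Dirichlet
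forms along paths. That the UPI property of a symmetric semigroup implies a
weak spectral gap goes back to Kusuoka \cite{Kusuoka} and Aida \cite{Aida}.
The test sets $\{f>\epsilon\}$ and $\{f<-\epsilon\}$ are used for the
non-uniform version of the equivalence in \cite[Section~1]{Wang}.

The proof of Theorem~\ref{thm:Cheeger}(a) in \cite{ALPW} adapts Bobkov
\cite{Bobkov}. It derives an $\mathrm{L}^{1}$ inequality and then an
$\alpha$--WPI, treating positive and negative parts separately at each stage,
and finally converts to $K^{*}$. Lemma~\ref{lem:Cheeger} does all of this at
once. Its level-set method is that of Lawler and Sokal \cite{LS}. Centring at
a median and thresholding the signed square $f|f|$ is taken from Trevisan's
proof of Cheeger's inequality for graphs, as presented by Spielman
\cite{Spielman}. The best $c$ in \eqref{eq:sets} is the $r$-conductance of
Lov\'asz and Simonovits \cite{LovSim}. Related work on that notion includes
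Atchad\'e's approximate spectral gap \cite{Atchade} and, for distributions on
$\mathbb{R}^{n}$, the connection with WPIs used in \cite{DLSS}.

The shortcut also retains the finer bound found inside the proof in
\cite{ALPW}. With
$\alpha_{1}(r):=\sup_{r\leqslant s\leqslant1/2}(s-r)/(s\,\WCP(s))$, condition
\eqref{eq:sets} holds with $c=1/\alpha_{1}(r)$ whenever this is finite.
Lemma~\ref{lem:Cheeger} then gives $\alpha(r)=2\,\alpha_{1}(r/2)^{2}$, which
is the function used there.

\appendix

\section{Notation\label{app:notation}}

\begin{itemize}
\item Sets and functions are measurable, $\one_{A}$ is the indicator of $A$,
and $A^{\complement}$ is its complement.
\item $\mu(f):=\int f\,\dif\mu$, $\langle f,g\rangle:=\mu(fg)$,
$\|f\|_{2}^{2}:=\mu(f^{2})$ and $\var(f):=\|f-\mu(f)\|_{2}^{2}$.
\item $\|f\|_{\osc}:=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$, with
respect to $\mu$.
\item A median of $f$ is a number $m$ with $\mu(f>m)\leqslant\frac12$ and
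$\mu(f<m)\leqslant\frac12$.
\item For a kernel $T$, $Tf(x):=\int T(x,\dif y)f(y)$, and $\mu\otimes T$ is
the measure $\mu(\dif x)T(x,\dif y)$. The adjoint of $T$ in $\ELL(\mu)$ is
$T^{*}$.
\item $u\wedge w:=\min\{u,w\}$ and $u_{\pm}:=\max\{\pm u,0\}$. Monotonicity is
meant in the weak sense unless it is called strict.
\end{itemize}

\end{document}
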